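\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Vanishing viscosity selects finitely many solutions]{Vanishing viscosity selects finitely many solutions of mechanical Hamiltonian ergodic problems}
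\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $F\in C^3(\T^n)$ and $\ep>0$, consider
\[
 \frac12|D\phi^\ep|^2+F(x)-\ep\Delta\phi^\ep=c(\ep)\quad\text{on }\T^n,\qquad \phi^\ep(0)=0 .
\]
Liu, Tran, and Yu showed that $\phi^\ep$ may diverge as $\ep\to0$. We prove, in every dimension and for every $F$ with nondegenerate maxima, that $\phi^\ep$ approaches a \emph{finite} set of viscosity solutions as $\ep\to0$ outside a set of finite logarithmic measure. The number of these solutions is at most the number of flattest maxima. This bound is attained, and the exceptional set is necessary. The result extends to degenerate maxima with a definite leading term, and to all momenta and time-periodic forcings whose Aubry set consists of finitely many hyperbolic orbits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The selection problem}
Fix a potential $F\in C^3(\T^n)$, where $\T^n=\R^n/\Z^n$. For each $\ep>0$, exactly one pair $(\phi^\ep,c(\ep))$ solves
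\begin{equation}\label{eq:HJ}
 \frac12|D\phi^\ep|^2+F(x)-\ep\Delta\phi^\ep=c(\ep)\quad\text{on }\T^n,\qquad\phi^\ep(0)=0 .
\end{equation}
Indeed, $e^{-\phi^\ep/2\ep}$ has to be the ground state of $-2\ep^2\Delta-F$. Jauslin, Kreiss, and Moser \cite[Problem 1]{JKM} asked whether $\phi^\ep$ converges as $\ep\to0$, and Liu, Tran, and Yu \cite{LTY} recently showed that it need not. This leaves the following question.

\begin{problem}\label{prob}
When $\{\phi^\ep\}$ diverges, does vanishing viscosity still single out a small set of solutions of the inviscid equation?
\end{problem}

{\bf Motivation:} Every limit point of $\{\phi^\ep\}$ is a viscosity solution of
\begin{equation}\label{eq:cell}
 \frac12|D\phi|^2+F(x)=\max F\qquad\text{on }\T^n .
\end{equation}
Suppose that $F$ attains its maximum exactly at $x_1,\dots,x_N$, and let $d$ be the distance of the metric $2(\max F-F)|dx|^2$. The solutions of \eqref{eq:cell} are the functions
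\begin{equation}\label{eq:repr}
 \phi=\min_{1\le j\le N}\{b_j+d(x_j,\cdot)\},\qquad |b_i-b_j|\le d(x_i,x_j),
\end{equation}
and $b_j=\phi(x_j)$; see \cite{Tran}. Modulo constants, they form a polytope of dimension $N-1$. The purpose of the viscous approximation is to tell which points of this polytope are the \emph{physical solutions} \cite{JKM,AIPS}.

\medskip

{\bf Positive results:} If the maxima are nondegenerate and only one of them minimizes $\tr\sqrt{-D^2F}$, then $\phi^\ep$ converges \cite{JKM,A,AIPS}. Analogous criteria hold for hyperbolic periodic orbits, in the autonomous case \cite{AIPS} and in the time-periodic case \cite{Bes,GS}. For smooth potentials, one can also compare higher terms of the semiclassical expansions at the maxima \cite{HS,RS}. All these criteria separate the maxima at a finite order in $\ep$. Convergence can also be restored by adding a discount term \cite{MNT}.

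\medskip

{\bf Negative results:} In the example of \cite{LTY}, two nondegenerate maxima have the same second derivative and dominate in turn. The set of limit points of $\{\phi^\ep\}$ is connected, so it is a continuum in this and in every other divergent example.

\medskip

We give a positive answer to Problem~\ref{prob}, with no assumption that separates the maxima. After a thin set of viscosities is discarded, only finitely many limit points remain.

\subsection{Settings and the main results}
The \emph{logarithmic measure} of $\cE\subset(0,\infty)$ is $\int_\cE d\ep/\ep$. We call a continuous function $\phi$ \emph{selected} if, for every $\eta>0$, the set
\[
 \{\ep\in(0,1):\|\phi^\ep-\phi\|_\infty<\eta\}
\]
has infinite logarithmic measure. Let $\Sigma$ be the set of selected functions. Our first assumption is the following.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item $F\in C^3(\T^n)$ has finitely many maximum points $x_1,\dots,x_N$, and
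\[
 \max F-F(x_j+z)=V_j(z)+O(|z|^{p_j+1}),
\]
where $V_j$ is a homogeneous polynomial of degree $p_j\ge2$ that is positive for $z\ne0$.
\end{enumerate}

\noindent This holds whenever the maxima are nondegenerate. If $n=1$, it also holds for every smooth $F$ without flat maxima. Let $e_j$ be the ground-state energy of $-\frac12\Delta+V_j$ on $\R^n$, and set
\begin{equation}\label{eq:m}
 p=\max_j p_j,\qquad e_*=\min_{p_j=p}e_j,\qquad m=\#\{j:p_j=p,\ e_j=e_*\}.
\end{equation}
Thus $m$ counts the flattest maxima. For $p_j=2$ we have $e_j=\frac12\tr\sqrt{-D^2F(x_j)}$, so the hypothesis of \cite{JKM,AIPS} is $p=2$ and $m=1$.

\begin{theorem}\label{thm:main}
Assume {\rm(A)}, and let $\phi^\ep$ solve \eqref{eq:HJ}.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $1\le\#\Sigma\le m$, and there is a set $\cE\subset(0,1)$ of finite logarithmic measure such that
\[
 \lim_{\ep\to0,\ \ep\notin\cE}\ \min_{\phi\in\Sigma}\|\phi^\ep-\phi\|_\infty=0 .
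\]
\item If $\ep_k\downarrow0$ and $\inf_k\|\phi^{\ep_k}-\phi^{\ep_{k+1}}\|_\infty>0$, then $\sum_k\ep_k<\infty$.
\end{enumerate}
\end{theorem}

For instance, by the Borel--Cantelli lemma, the sequence $\phi^{\ep/2^k}$ has at most $m$ limit points for almost every $\ep$. For two maxima, Corollary~\ref{cor:two} identifies the two possible solutions in terms of the spectral gap.

The forced Burgers equation of \cite{JKM} has a momentum and a time-periodic force. Accordingly, let $X$ be $\T^n$ or $\T^n\times\T$, let $F\in C^3(X)$ and $P\in\R^n$, and consider
\begin{equation}\label{eq:HJP}
 \partial_t\phi^\ep+\frac12|P+D\phi^\ep|^2+F-\ep\Delta\phi^\ep=c(\ep)\quad\text{on }X,\qquad\phi^\ep(0)=0 .
\end{equation}
The term $\partial_t$ is dropped when $X=\T^n$. We use the dynamical assumption of \cite{AIPS,GS}.

\begin{enumerate}[label=(\Alph*),leftmargin=*,start=2]
\item The Aubry set of $\frac12|P+\cdot\,|^2+F$ is a finite union of hyperbolic equilibria and hyperbolic periodic orbits.
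\end{enumerate}

\noindent In this case, let $p_j=2$, let $e_j$ be half the sum of the positive Lyapunov exponents of the $j$-th orbit, and define $m$ by \eqref{eq:m}.

\begin{theorem}\label{thm:periodic}
Under {\rm(B)}, both conclusions of Theorem~\ref{thm:main} hold for the solutions of \eqref{eq:HJP}.
\end{theorem}

The next result shows that these statements are sharp.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $m\ge2$, and $\alpha\in(0,1)$. There is $F\in C^\infty(\T^n)$ with exactly $m$ maximum points, all nondegenerate, such that $\#\Sigma=m$ for \eqref{eq:HJ}. Moreover, for some $c>0$ and $\ep_k=ck^{-1/\alpha}$,
\[
 \liminf_{k\to\infty}\|\phi^{\ep_k}-\phi^{\ep_{k+1}}\|_\infty>0 .
\]
\end{theorem}

Hence the bound $m$ is attained, $\cE$ cannot be omitted, and $\sum\ep_k$ cannot be replaced by $\sum\ep_k^\alpha$ for any $\alpha<1$.

When $m\ge2$, the limit points can depend on exponentially small quantities that no expansion detects. We do not compute them. We show instead that the principal eigenvalue is an $m$-valued holomorphic function of $\lambda=1/(2\ep)$ in a region that is almost a half-plane. There, the Ahlfors--Heins theorem \cite{AH} gives every nonzero bounded holomorphic function an exact exponential rate outside a thin set. An algebraic argument then limits the number of exponential profiles of the principal eigenfunction.

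The closest earlier use of complex analysis is due to Fefferman, Shapiro, and Weinstein \cite{FSW}. They continue a magnetic double well to a sector of complex coupling constants and use Blaschke factorization to bound tunneling from below outside a set of density zero. Exact rates require the full opening $\pi$. We reach it with a quantitative form of the complex dilation method \cite{AC}.

\subsection*{Notations}
The operators $D$ and $\Delta$ act in space only. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and also $\|\cdot\|$ for the operator norm. Eigenvalues are counted with algebraic multiplicity. Throughout,
\[
 \lambda=\frac1{2\ep}=re^{i\theta},\qquad |\theta|<\frac\pi2,\qquad\delta=\cos\theta,\qquad\sigma=\frac{p-2}{p+2}.
\]
Constants $c,C>0$ do not depend on $\lambda$. The map $\ep\mapsto\lambda$ preserves logarithmic measure.

\subsection*{Organization of the paper}
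Section~\ref{sec:local} treats the model operators at the maxima and orbits, and Section~\ref{sec:localization} transfers their spectral bounds to the torus. Section~\ref{sec:growth} contains the function theory. Theorems~\ref{thm:main} and \ref{thm:periodic} are proved together in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Local ground-state energies for complex viscosity}\label{sec:local}

Let $c_0$ be the critical value of the inviscid problem. Under (A), $P=0$ and $c_0=\max F$. For $\psi\in C^1(X)$, put
\[
 V[\psi]=c_0-\partial_t\psi-\frac12|P+D\psi|^2-F .
\]
The \emph{wells} $\Gamma_j\subset X$ are the points $x_j$ under (A), and the projections of the orbits in the Aubry set under (B). They are disjoint and embedded, by the graph property of the Aubry set. If a well is all of $X=\T$, the inviscid solution is unique up to constants and there is nothing to prove, so we exclude this case. Near $\Gamma_j$ we use the following coordinates, in which $s$ is time modulo the period of the orbit $\gamma$:
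\begin{enumerate}[label=(\alph*)]
\item $x=x_j+z$, if $\Gamma_j$ is a point;
\item $(x,t)=(\gamma(s)+z,s)$, if $X=\T^n\times\T$;
\item $x=\gamma(s)+\sum_{k<n}z_k\nu_k(s)$, if $\Gamma_j$ is a closed curve in $X=\T^n$, where $(\nu_k)$ is a periodic orthonormal frame of the normal bundle, of class $C^3$.
\end{enumerate}
In case (a), the variable $s$ and all $s$-derivatives are omitted below.

Under (B), we need a critical subsolution that is quadratically strict. Closely related subsolutions were constructed by Bernard \cite{Ber}.

\begin{lemma}\label{lem:sub}
Assume {\rm(B)}. There is $\psi\in C^3(X)$ such that $V=V[\psi]$ is positive outside the wells and, near each $\Gamma_j$,
\begin{gather}
 \partial_t+(P+D\psi)\cdot D=(1+O(|z|))\,\partial_s+\bigl(A_j(s)z+O(|z|^2)\bigr)\cdot D_z,\label{eq:field}\\
 V=V_j(s,z)+O(|z|^3),\notag
\end{gather}
where $A_j(s)$ is a matrix and $V_j(s,\cdot)$ is a positive definite quadratic form. Moreover,
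\begin{equation}\label{eq:riccati}
 V_j=\tfrac12\dot Q_jz\cdot z+A_jz\cdot Q_jz+\tfrac12|Q_jz|^2
\end{equation}
for a positive definite matrix $Q_j(s)$, and the mean of $\frac12\tr(A_j+Q_j)$ is $e_j$.
\end{lemma}

\begin{proof}
By \cite{FS} and \cite[Theorem 9]{Ma}, there is $\psi_0\in C^1(X)$ with $V[\psi_0]>0$ outside the wells. On the wells, $V[\psi_0]=0$ and $\dot\gamma=P+D\psi_0$.

\medskip
\noindent\textbf{Step 1: Two local solutions.}
The orbit $\gamma$ minimizes the action. Hence the form $I(\xi)=\int(|\dot\xi|^2-D^2F\,\xi\cdot\xi)\,dt$ is nonnegative on compactly supported fields along $\gamma$. Let $\xi$ be a Jacobi field that is bounded on $(-\infty,t_0]$ and vanishes at $t_0$. Let $\chi_T$ be $1$ on $[t_0-T,t_0]$ and decrease linearly to $0$ at $t_0-2T$. Put $\xi_T=\chi_T\xi$ on $[t_0-2T,t_0]$, and $\xi_T=0$ elsewhere. Integration by parts gives
\[
 I(\xi_T)=\int\dot\chi_T^2|\xi|^2\,dt\to0,\qquad I(\xi_T,\xi')=\dot\xi(t_0)\cdot\xi'(t_0)
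\]
for each compactly supported $\xi'$ and large $T$. By the Cauchy--Schwarz inequality, $\dot\xi(t_0)=0$, so $\xi=0$.

Thus the unstable manifold of the orbit is transverse to the fibers along the orbit. The same is true of the stable manifold. Both are invariant, Lagrangian, and of class $C^2$. Over a tubular neighborhood of $\Gamma_j$ they therefore define closed one-forms, which agree with $d\psi_0$ on $\Gamma_j$ and so are exact. We obtain $C^3$ functions $S_+$ (unstable) and $S_-$ (stable) with $V[S_\pm]=0$, which agree with $\psi_0$ to first order on $\Gamma_j$.

Along the characteristics $\dot x=P+DS_\pm$,
\[
 \frac d{dt}(S_\pm-\psi_0)=V[\psi_0]+\frac12|D(S_\pm-\psi_0)|^2 .
\]
They tend to $\Gamma_j$ as $t\to\mp\infty$. Hence $S_-<\psi_0<S_+$ on $N_j\setminus\Gamma_j$, where $N_j$ is a small closed tube around $\Gamma_j$. By hyperbolicity, $D_z^2(S_+-S_-)$ is nondegenerate on $\Gamma_j$, so it is positive definite. We shrink $N_j$ so that $D(S_+-S_-)\ne0$ on $N_j\setminus\Gamma_j$.

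\medskip
\noindent\textbf{Step 2: Gluing.}
Put $\psi_j=(1-\eta)S_++\eta S_--\eta$. Then
\[
 V[\psi_j]=\tfrac12\eta(1-\eta)|D(S_+-S_-)|^2 .
\]
For small $\eta>0$, we have $\psi_j\ge\psi_0+\eta$ on $\partial N_j$, while $\psi_j=\psi_0-\eta$ on $\Gamma_j$. Choose a smooth $\tilde\psi$ so close to $\psi_0$ in $C^1$ that $|\tilde\psi-\psi_0|<\eta/4$, and that $V[\tilde\psi]>0$ outside the neighborhoods $\{\psi_j<\psi_0-\eta/2\}$ of the wells. Let $\psi=\tilde\psi$ outside the tubes. In $N_j$, let $\psi$ be a regularized minimum of $\tilde\psi$ and $\psi_j$, equal to the minimum where $|\tilde\psi-\psi_j|\ge\eta/4$. Its differential is a convex combination of $d\tilde\psi$ and $d\psi_j$. So $V[\psi]>0$ outside the wells, and $\psi=\psi_j$ near $\Gamma_j$. This gives \eqref{eq:field} and the expansion of $V$.

Finally, let $g=\eta(S_+-S_-)=\frac12Q_jz\cdot z+O(|z|^3)$. Near $\Gamma_j$ we have $V[\psi+g]=0$, that is,
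\[
 V=\partial_tg+(P+D\psi)\cdot Dg+\tfrac12|Dg|^2 .
\]
The quadratic terms give \eqref{eq:riccati}. The linearized flow on the unstable manifold is $\dot z=(A_j+Q_j)z$, so the last claim is Liouville's formula.
\end{proof}

Under (A), we take $\psi=0$, $V=\max F-F$, and $A_j=0$. In both cases, define
\[
 L_\lambda=B-\frac1{2\lambda}\Delta+\lambda V,\qquad B=\partial_t+(P+D\psi)\cdot D+\frac12\Delta\psi ,
\]
on the domain $\{u\in L^2(X):\partial_tu,\,D^2u\in L^2\}$. The Hopf--Cole transform turns \eqref{eq:HJ} and \eqref{eq:HJP} into
\begin{equation}\label{eq:eigen}
 L_\lambda u_\lambda=E(\lambda)u_\lambda,\qquad u_\lambda=e^{-\lambda(\phi^\ep-\psi)},\qquad E(\lambda)=\lambda(c_0-c(\ep)).
\end{equation}
The operator $B$ is skew-symmetric, so $L_\lambda$ is accretive for $\re\lambda>0$. Also, $L_\lambda+1$ is a relatively compact perturbation of $\partial_t-\frac1{2\lambda}\Delta+1$, which is invertible by Fourier series. Hence $(L_\lambda+1)^{-1}$ exists, is compact, and is holomorphic in $\lambda$. For real $\lambda$, the Krein--Rutman theorem shows that $E(\lambda)$ is algebraically simple and has a positive adjoint eigenfunction.

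For each well with $p_j=p$, we introduce a model operator in the variables $(s,y)$, where $y$ ranges over the whole Euclidean space of the $z$-coordinates:
\[
 H_j(\zeta)=B_j-\frac12e^{-\zeta}\Delta_y+e^\zeta V_j(s,y),\qquad B_j=\partial_s+A_jy\cdot D_y+\frac12\tr A_j .
\]
Here $|\im\zeta|<\pi/2$. Note that $B$ and $B_j$ vanish unless $p=2$, in which case $\sigma=0$. Let $H(\zeta)$ be the direct sum of the $H_j(\zeta)$, and let $\cV$ be the space with norm
\[
 \|v\|_+^2=\|v\|^2+\|D_yv\|^2+\||y|^{p/2}v\|^2 .
\]
By the Lax--Milgram theorem, or its standard parabolic version, $H(\zeta)+1$ is an isomorphism from $\{v\in\cV:\partial_sv\in\cV'\}$ onto $\cV'$. So $H(\zeta)$ is accretive on $L^2$, and $(H(\zeta)+1)^{-1}$ is compact and holomorphic in $\zeta$. The adjoint has the same form, with $-B_j$ and $\bar\zeta$.

The number $e_j$ is an eigenvalue of $H_j(0)$ with a positive eigenfunction. Under (A), this is its definition. Under (B), by \eqref{eq:riccati}, the eigenfunction is $\kappa(s)e^{-Q_jy\cdot y/2}$, where $\dot\kappa/\kappa=e_j-\frac12\tr(A_j+Q_j)$. By the strong maximum principle and the Krein--Rutman theorem, $e_j$ is algebraically simple, and $(H_j(0)+1)^{-1}$ has spectral radius $(1+e_j)^{-1}$. Thus $e_*$ is an eigenvalue of $H(0)$ of multiplicity $m$. Fix a circle $\cC$ centered at $e_*$, of radius less than $1$, with no other eigenvalue of $H(0)$ on or inside it.

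\begin{lemma}\label{lem:model}
There is $M>0$ such that, for $|\theta|<\pi/2$ and $w\in\cC$,
\begin{equation}\label{eq:modelres}
 \|(e^{i\sigma\theta}H(i\theta)-w)^{-1}\|\le C\delta^{-M},
\end{equation}
and $e^{i\sigma\theta}H(i\theta)$ has exactly $m$ eigenvalues inside $\cC$. Moreover,
\begin{equation}\label{eq:ds}
 \|\partial_sv\|\le C\delta^{-2}(\|H(i\theta)v\|+\|v\|).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: A weighted estimate.}
Let $g=H(i\theta)v\in L^2$ and $\omega=\min\{|y|,k\}$. We pair the equation with $\omega^2v$ and take real parts. The term $B_j$ contributes at most $C\|\omega v\|^2\le C\|v\|\|\omega^2v\|$ in absolute value. The Laplacian contributes at least $\frac\delta2\|\omega D_yv\|^2-\|\omega D_yv\|\|v\|$. Since $|y|^p\omega^2\ge\omega^4-1$, the potential contributes at least $c\delta(\|\omega^2v\|^2-\|v\|^2)$. So $Z=\|\omega D_yv\|+\|\omega^2v\|$ satisfies
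\[
 c\delta Z^2\le C(\|g\|+\|v\|)Z+C\|v\|^2 .
\]
Letting $k\to\infty$, we obtain
\begin{equation}\label{eq:weighted}
 \||y|D_yv\|+\||y|^2v\|\le C\delta^{-1}(\|g\|+\|v\|).
\end{equation}
The same holds for the adjoint. If $s$ is present, then $p=2$, and \eqref{eq:weighted} bounds $(\partial_s-\frac12e^{-i\theta}\Delta_y)v$ in $L^2$. Since $|i\tau+\frac12e^{-i\theta}|\xi|^2|\ge\delta|\tau|$ for real $\tau$ and $\xi$, Plancherel's theorem gives \eqref{eq:ds}.

\medskip
\noindent\textbf{Step 2: A differential inequality in $\theta$.}
Fix $w\in\cC$ and put $a=2/(p+2)$. Then
\[
 e^{\sigma\zeta}H_j(\zeta)=B_j-\tfrac12e^{-2a\zeta}\Delta_y+e^{pa\zeta}V_j .
\]
Let $R(\zeta)=(e^{\sigma\zeta}H(\zeta)-w)^{-1}$ where it exists. Let $e^{h\Lambda}$ be the unitary group of the dilations $y\mapsto e^hy$, so that $\Lambda$ is $y\cdot D_y$ plus a constant on each summand. Dilations commute with $B_j$, and therefore
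\[
 R(\zeta+h)=e^{ah\Lambda}R(\zeta)e^{-ah\Lambda}\qquad\text{for }h\in\R .
\]
As $R$ is holomorphic, its derivative can be computed in the real direction. By \eqref{eq:weighted},
\[
 \|R'(i\theta)\|\le a\bigl(\|\Lambda R(i\theta)\|+\|\Lambda R(i\theta)^*\|\bigr)\le\frac C{\cos\theta}\bigl(1+\|R(i\theta)\|\bigr).
\]
Gronwall's inequality gives \eqref{eq:modelres} on the maximal interval around $0$ on which $R(i\theta)$ exists. The norm would blow up at an endpoint inside $(-\pi/2,\pi/2)$, so there is no such endpoint. The number of eigenvalues inside $\cC$ is then independent of $\theta$.
\end{proof}

\section{A spectral localization lemma}\label{sec:localization}

\begin{lemma}\label{lem:loc}
There are $\beta\in(0,1)$ and $r_0>1$ with the following property. For every $\lambda$ in
\[
 \Omega=\{\lambda:|\lambda|>r_0,\ \re\lambda>|\lambda|^{1-\beta}\},
\]
the operator $T_\lambda=\lambda^\sigma L_\lambda$ has exactly $m$ eigenvalues inside $\cC$, and
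\[
 \|(T_\lambda-w)^{-1}\|\le C|\lambda|\qquad\text{for }w\in\cC .
\]
For real $\lambda\in\Omega$, one of these eigenvalues is $\lambda^\sigma E(\lambda)$.
\end{lemma}

\begin{proof}
Let $r$ be large, and set $\ell=r^{-2/(p+2)}$, $H=H(i\theta)$, and
\[
 L=r^\sigma L_\lambda=B-\tfrac12e^{-i\theta}\ell^2\Delta+e^{i\theta}\ell^{-p}V .
\]
We compare the contractions $G=(L+1)^{-1}$ and $G_0=(H+1)^{-1}$. For functions on $X$, put
\[
 \|u\|_+^2=\|u\|^2+\ell^2\|Du\|^2+\ell^{-p}\|V^{1/2}u\|^2 .
\]
Taking real parts of the quadratic forms gives
\begin{equation}\label{eq:energy}
 \|Kf\|_+\le C\delta^{-1/2}\|f\|\qquad\text{for }K=G,\ G^*,\ G_0,\ G_0^* .
\end{equation}

Near each well with $p_j=p$, the substitution $z=\ell y$, combined with multiplication by the square root of its Jacobian, identifies $L^2(\{|y|<2\ell^{-1/2}\})$ unitarily with $L^2(\{|z|<2\ell^{1/2}\})$. Extend these maps in any way to a unitary $\cU$ from the model space onto $L^2(X)$. Let $\chi(y)\in[0,1]$ be a cutoff supported in $\{|y|<2\ell^{-1/2}\}$, equal to $1$ for $|y|\le\ell^{-1/2}$, with $|D_y\chi|\le C\ell^{1/2}$. Put $J=\cU\chi$.

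\medskip
\noindent\textbf{Step 1: Small mass away from the wells of order $p$.}
We claim that
\begin{equation}\label{eq:tight}
 \|(1-JJ^*)u\|\le C\ell^{1/p}\|u\|_+,\qquad\|(1-\chi)v\|\le C\ell^{1/p}\|v\|_+ .
\end{equation}
The second bound is immediate. The operator $1-JJ^*$ is multiplication by a function in $[0,1]$. On its support, $V\ge c\ell^{p/2}$, except near wells of order $q<p$. Near such a well, let $\rho=\ell^{(p+2)/(q+2)}$. Then $V\ge c\rho^q$ for $|z|\ge\rho$, and the Poincar\'e inequality gives
\[
 \int_{|z|<\rho}|u|^2\le C\rho^2\|Du\|^2+C\int_{\rho<|z|<2\rho}|u|^2 .
\]
So the integral of $|u|^2$ near this well is at most $C(\rho^2\ell^{-2}+\ell^p\rho^{-q})\|u\|_+^2$. Both powers equal $\ell^{2(p-q)/(q+2)}$, which is at most $\ell^{4/p}$ because $p$ and $q$ are even. This proves \eqref{eq:tight}.

\medskip
\noindent\textbf{Step 2: Comparison near the wells.}
On the support of $\chi$ we have $|z|\le2\ell^{1/2}$. By (A) or Lemma~\ref{lem:sub},
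\begin{align*}
 \ell^{-p}V&=V_j(s,y)+O(\ell^{1/2}|y|^p),\\
 \cU^{-1}B\,\cU&=B_j+O(\ell^{1/2})\,\partial_s+O(\ell^{1/2}|y|)\cdot D_y+O(\ell^{1/2}).
\end{align*}
For the second line, note that $\cU^{-1}B\,\cU$ is skew-symmetric, so it is the $C^2$ vector field \eqref{eq:field} plus half its divergence in the new coordinates.

The entries of $D_z$ are components of $D$ in orthonormal directions, and $\ell D_z$ becomes $D_y+O(\ell)$ under $\cU$. In case (c), $D$ has one more component, along $\dot\gamma$. After multiplication by $\ell$, it becomes $O(\ell)\partial_s+O(\ell^{1/2})\cdot D_y+O(\ell)$. We insert these formulas into the weak forms of $L$ and $H$, and use $|D_y\chi|\le C\ell^{1/2}$. For $v$ and $u$ in the domains of $H$ and $L^*$, the result is
\[
 |\langle Jv,L^*u\rangle-\langle JHv,u\rangle|\le C\ell^{1/2}(\|v\|_++\|\partial_sv\|)\,\|u\|_+ .
\]
Take $v=G_0g$ and $u=G^*f$. By \eqref{eq:ds} and \eqref{eq:energy},
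\[
 \|JG_0-GJ\|\le C\ell^{1/2}\delta^{-3}.
\]
Now $G-JG_0J^*=G(1-JJ^*)+(GJ-JG_0)J^*$, and $\cU^{-1}JG_0J^*\cU=\chi G_0\chi$. With \eqref{eq:energy} and \eqref{eq:tight}, this yields
\begin{equation}\label{eq:compare}
 \|\cU^{-1}G\,\cU-G_0\|\le C\ell^{1/p}\delta^{-3}.
\end{equation}

\medskip
\noindent\textbf{Step 3: Counting eigenvalues.}
Let $\mu=1+e^{-i\sigma\theta}w$, which does not vanish for $w$ on or inside $\cC$. Then
\[
 T_\lambda-w=e^{i\sigma\theta}(L+1)(1-\mu G).
\]
So $w\mapsto1/\mu$ maps eigenvalues of $T_\lambda$ to those of $G$, with multiplicity, and likewise for $e^{i\sigma\theta}H$ and $G_0$. For $w\in\cC$, Lemma~\ref{lem:model} gives
\[
 \|(1-\mu G_0)^{-1}\|=\|1+\mu(H-e^{-i\sigma\theta}w)^{-1}\|\le C\delta^{-M}.
\]
Choose $\beta>0$ with $\beta(M+3)<\frac2{p(p+2)}$. In $\Omega$ we have $\delta>r^{-\beta}$, so $\ell^{1/p}\delta^{-M-3}$ is uniformly small if $r_0$ is large. By \eqref{eq:compare} and a Neumann series, $\|(1-\mu K)^{-1}\|\le C\delta^{-M}\le Cr$ for every $K$ on the segment from $G_0$ to $\cU^{-1}G\,\cU$. This proves the resolvent bound. It also shows that the number of enclosed eigenvalues is constant along the segment, and so equals $m$.

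For real $\lambda$, the operator $G_0$ is fixed and has spectral radius $(1+e_*)^{-1}$, while $G$ has spectral radius $(1+\lambda^\sigma E(\lambda))^{-1}$. The spectral radius is continuous at compact operators, so \eqref{eq:compare} gives $\lambda^\sigma E(\lambda)\to e_*$.
\end{proof}

\section{A growth lemma}\label{sec:growth}

Let $\cK$ be the algebra of holomorphic functions on $\Omega$ that are bounded by a power of $|\lambda|$. From now on, limits are taken along the real axis. The first lemma is the Blaschke condition and the Ahlfors--Heins theorem \cite{AH}, transplanted to $\Omega$. We include the short proof.

\begin{lemma}\label{lem:AH}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item If $f\in\cK\setminus\{0\}$, its real zeros $\lambda_k>2r_0$ satisfy $\sum1/\lambda_k<\infty$.
\item For each countable subset of $\cK$, there is a set $\cE\subset(r_0,\infty)$ of finite logarithmic measure such that
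\[
 \nu(f)=\lim_{\lambda\to\infty,\ \lambda\notin\cE}|f(\lambda)|^{1/\lambda}
\]
exists for every $f$ in the subset, and $\nu(f)>0$ unless $f\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(\zeta)=\zeta+b(1+\zeta)^{1-\beta}$. For $\re\zeta>0$,
\[
 \re\Theta(\zeta)\ge b\sin(\pi\beta/2)|1+\zeta|^{1-\beta},\qquad|\Theta(\zeta)|\le(b+1)|1+\zeta| .
\]
So $\Theta$ maps the right half-plane into $\Omega$ if $b$ is large. On the positive axis, $\Theta$ is increasing, $\Theta(x)/x\to1$, and $\Theta'(x)\to1$.

Let $f\in\cK\setminus\{0\}$. For suitable constants, $g(\zeta)=c(1+\zeta)^{-C}f(\Theta(\zeta))$ is bounded by $1$ in the half-plane. Its zeros $\zeta_k$ satisfy the Blaschke condition $\sum\re\zeta_k/(1+|\zeta_k|^2)<\infty$, which gives (i). By the canonical factorization \cite[Chapter II]{Ga}, for $x>0$,
\[
 -\log|g(x)|=\kappa x+\int_\R\frac{x\,d\mu(t)}{x^2+t^2}+\sum_k\frac12\log\Bigl(1+\frac{4x\re\zeta_k}{|x-\zeta_k|^2}\Bigr),
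\]
where $0\le\kappa<\infty$, $\mu\ge0$, and $\int(1+t^2)^{-1}d\mu<\infty$.

The integral is $o(x)$. A term with $|x-\zeta_k|\ge x/2$ is at most $50x\re\zeta_k/(x+|\zeta_k|)^2$, so these terms sum to $o(x)$. Let $S(x)$ be the sum of the other terms. If $\zeta_k$ contributes to $S(x)$ and $x\ge1$, then $\frac23|\zeta_k|<x<2|\zeta_k|$ and $\re\zeta_k\ge|\zeta_k|/3$. The integral of the $k$-th term over this interval is $O(|\zeta_k|)$. Hence
\[
 \int_1^\infty\frac{S(x)}x\,\frac{dx}x\le C\sum_k\frac{\re\zeta_k}{1+|\zeta_k|^2}<\infty .
\]
It follows that, for every $\eta>0$, the set of $\lambda>r_0$ where $|\lambda^{-1}\log|f(\lambda)|+\kappa|>\eta$ has finite logarithmic measure.

Enumerate these sets for all nonzero $f$ in the given subset and all $\eta=1,\frac12,\frac13,\dots$. Remove a bounded part from the $k$-th set so that its logarithmic measure is at most $2^{-k}$, and let $\cE$ be the union. Then (ii) holds with $\nu(f)=e^{-\kappa}$.
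\end{proof}

We now pass from $\cK$ to functions that are algebraic over $\cK$. The point is that $m$ possibilities suffice for the rates of countably many such functions at once.

\begin{lemma}[Finitely many growth rates]\label{lem:alg}
Let $q\in\cK[w]$ be monic of degree $m$, and let $a_0,a_1,\ldots\in\cK[w]$. There are a set $\cE$ of finite logarithmic measure and a set $\Xi$ of at most $m$ sequences in $[0,1]$ with the following property.

Suppose that $\lambda\to\infty$ along a sequence outside $\cE$, that $w_1(\lambda)$ is a root of $q(\cdot,\lambda)$, and that
\[
 |a_i(w_1(\lambda),\lambda)|^{1/\lambda}\to\xi_i\qquad\text{for all }i\ge0 .
\]
Then $(\xi_i)\in\Xi$. If $a_0(w_1(\lambda),\lambda)\ne0$ along the sequence, then $\xi_0>0$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_m$ be the roots of $q(\cdot,\lambda)$. They are polynomially bounded. For $a\in\cK[w]$, let $s_k(a)$ be the $k$-th elementary symmetric function of $a(w_1),\dots,a(w_m)$, with $s_0=1$. Since it is symmetric in the roots, $s_k(a)\in\cK$. Let $\cE$ be given by Lemma~\ref{lem:AH} for all $s_k(a)$, where $a$ ranges over the monomials in $a_0,a_1,\dots$.

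Consider a sequence $\lambda\to\infty$ outside $\cE$. Passing to a subsequence, assume that $|a_i(w_l)|^{1/\lambda}\to\xi_i^l\in[0,1]$ for all $i$ and $l$. Fix a monomial $a=\prod a_i^{k_i}$, and put $t_l=\prod_i(\xi_i^l)^{k_i}$. By Jensen's formula and Vieta's formulas, for every $Y>0$,
\[
 2^{-m}\max_k|s_k(a)|Y^{m-k}\le\prod_{l=1}^m\max\{Y,|a(w_l)|\}\le(m+1)\max_k|s_k(a)|Y^{m-k}.
\]
Take $Y=\rho^\lambda$, raise to the power $1/\lambda$, and pass to the limit:
\begin{equation}\label{eq:newton}
 \prod_{l=1}^m\max\{\rho,t_l\}=\max_{0\le k\le m}\nu(s_k(a))\,\rho^{m-k}\qquad\text{for all }\rho>0 .
\end{equation}
The left side determines $t_1,\dots,t_m$ up to order, and the right side does not depend on the sequence. Thus $\sum_lt_l$ does not depend on the sequence. These sums are the moments of the measure with unit atoms at $\xi^1,\dots,\xi^m$ on the compact space $[0,1]^{\mathbb N}$. By the Stone--Weierstrass theorem, this measure does not depend on the sequence either. Let $\Xi$ be its support.

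For the last claim, take $a=a_0$, and let $k$ be the largest index with $s_k(a)\not\equiv0$. Then $\nu(s_k(a))>0$, so letting $\rho\to0$ in \eqref{eq:newton} shows that exactly $m-k$ of the $t_l$ vanish. On the other hand, at least $m-k$ of the numbers $a(w_l)$ vanish for every $\lambda$. Along a subsequence their indices are fixed, and they differ from $1$. Hence $t_1>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:periodic}}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:periodic}]
\leavevmode

\medskip
\noindent\textbf{Step 1: Compactness.}
Differentiate the equation twice in a unit direction $e$ of space. At a maximum point of $\phi^\ep_{ee}$, we get $|D\phi^\ep_e|^2\le-F_{ee}$. Hence $D^2\phi^\ep\le C$, and $|D\phi^\ep|\le C$ by periodicity. Also $|c(\ep)|\le C$, by the maximum principle. In the time-periodic case, the equation then gives $\partial_t\phi^\ep\le C$ and $|\int\partial_t\phi^\ep\,dx|\le C$, so $\partial_t\phi^\ep(\cdot,t)$ is bounded in $L^1(\T^n)$. Thus $\{\phi^\ep\}$ is equicontinuous on $X$ in all cases.

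Let $O_0=X$, and let $O_1,O_2,\dots$ be open balls that form a basis of the topology. Put $\Phi^\ep=\phi^\ep-\psi-\min(\phi^\ep-\psi)$. By \eqref{eq:eigen} and equicontinuity, for each $i$,
\begin{equation}\label{eq:laplace}
 h_i(\lambda):=-\frac1\lambda\log\frac{\int_{O_i}u_\lambda}{\int_Xu_\lambda}=\inf_{O_i}\Phi^\ep+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 2: The eigenfunction is algebraic over $\cK$.}
For $\lambda\in\Omega$, let $w_1,\dots,w_m$ be the eigenvalues of $T_\lambda$ inside $\cC$, and let $q(w)=\prod_l(w-w_l)$. The power sums
\[
 \sum_lw_l^k=\tr\Bigl(\frac1{2\pi i}\oint_\cC\zeta^k(\zeta-T_\lambda)^{-1}d\zeta\Bigr)
\]
are bounded and holomorphic, so $q\in\cK[w]$. For $k\ge0$, define
\[
 a_k(w)=\frac1{2\pi i}\oint_\cC\frac{q(\zeta)-q(w)}{\zeta-w}\,\bigl\langle(\zeta-T_\lambda)^{-1}\mathbf 1,\mathbf 1_{O_k}\bigr\rangle\,d\zeta .
\]
By Lemma~\ref{lem:loc}, $a_k\in\cK[w]$.

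For real $\lambda$, let $w_1=\lambda^\sigma E(\lambda)$. This is a simple root of $q$. If $\Pi$ is its spectral projection, the Cayley--Hamilton theorem gives $a_i(w_1)=q'(w_1)\langle\Pi\mathbf 1,\mathbf 1_{O_i}\rangle$. The adjoint eigenfunction is positive, so $\Pi\mathbf 1$ is a positive multiple of $u_\lambda$. Therefore
\begin{equation}\label{eq:ratio}
 a_0(w_1)\ne0,\qquad\frac{a_i(w_1)}{a_0(w_1)}=e^{-\lambda h_i(\lambda)} .
\end{equation}

\medskip
\noindent\textbf{Step 3: Proof of (i).}
Let $\cE$ and $\Xi$ be given by Lemma~\ref{lem:alg}, and regard $\cE$ as a set of viscosities. Suppose that $\phi^\ep\to\phi$ along a sequence outside $\cE$. Along a subsequence, $|a_i(w_1)|^{1/\lambda}\to\xi_i$ for all $i$. Then $\xi\in\Xi$ and $\xi_0>0$. By \eqref{eq:laplace} and \eqref{eq:ratio},
\[
 \inf_{O_i}(\phi-\psi)-\min_X(\phi-\psi)=-\log(\xi_i/\xi_0)\qquad\text{for all }i .
\]
Together with $\phi(0)=0$, this determines $\phi$ from $\xi$. So there are at most $m$ limit points outside $\cE$.

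Every selected function is one of them. If one of them is not selected, we remove it by adding to $\cE$ a set of finite logarithmic measure. The remaining limit points form $\Sigma$. The complement of $\cE$ still accumulates at $0$, so (i) follows from compactness.

\medskip
\noindent\textbf{Step 4: Proof of (ii).}
Fix $i$ and $b\ge0$, and suppose that $h_i\not\equiv b$ on $(r_0,\infty)$. We claim that the points $\lambda>2r_0$ with $h_i(\lambda)=b$ have summable reciprocals. Indeed, $a=a_i-e^{-b\lambda}a_0$ belongs to $\cK[w]$. By \eqref{eq:ratio}, these points are the zeros of $a(w_1)$. This function of $\lambda$ is real analytic and not identically zero, so its zeros are isolated. Let $k\ge1$ be the largest index with $s_k(a)\not\equiv0$. At most $k$ of the numbers $a(w_l)$ are nonzero. Hence, where $a(w_1)\ne0$, the value $s_k(a)$ is either zero or a product of $k$ of them that includes $a(w_1)$. By continuity, $s_k(a)$ vanishes at each zero of $a(w_1)$. The claim now follows from Lemma~\ref{lem:AH}(i).

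Let $\ep_k\downarrow0$ satisfy $\|\phi^{\ep_k}-\phi^{\ep_{k+1}}\|_\infty\ge\eta$, and put $\lambda_k=1/(2\ep_k)$. Then $\|\Phi^{\ep_k}-\Phi^{\ep_{k+1}}\|_\infty\ge\eta/2$. Cover $X$ by finitely many $O_i$ on which every $\Phi^\ep$ oscillates by less than $\eta/16$. By \eqref{eq:laplace}, for each large $k$, one of these indices satisfies $|h_i(\lambda_k)-h_i(\lambda_{k+1})|\ge\eta/4$. So this $h_i$ crosses a multiple of $\eta/8$ in $(\lambda_k,\lambda_{k+1})$. The $h_i$ are nonnegative and bounded, so only finitely many indices and levels occur. By the claim, $\sum1/\lambda_{k+1}<\infty$.
\end{proof}

For two maxima, one number describes the outcome. We also obtain a tunneling exponent for double wells without symmetry. For symmetric wells and their sign-definite perturbations, such exponents are computed in \cite{HS,Si}.

\begin{corollary}[Two maxima]\label{cor:two}
Assume {\rm(A)} with $N=m=2$. Put $d_j=d(x_j,\cdot)$ and $d_*=d(x_1,x_2)$. Let $g(\ep)$ be the gap between the two lowest eigenvalues of $-2\ep^2\Delta-F$. There is $\tau\in[0,d_*]$ such that, as $\ep\to0$ outside a set of finite logarithmic measure,
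\[
 |\phi^\ep(x_1)-\phi^\ep(x_2)|\to\tau,\qquad2\ep\log g(\ep)\to\tau-d_* .
\]
Up to constants, only $\min\{d_1,\tau+d_2\}$ and $\min\{\tau+d_1,d_2\}$ can be selected.
\end{corollary}

\begin{proof}
The discriminant $(w_1-w_2)^2$ belongs to $\cK$ and equals $\lambda^{2+2\sigma}g(\ep)^2>0$ for real $\lambda$. By Lemma~\ref{lem:AH}, $2\ep\log g(\ep)$ converges outside a set of finite logarithmic measure.

By the ground-state transform, $g(\ep)/(2\ep^2)$ is the spectral gap of the form $\int|Df|^2e^{-U/\ep}dx$ on $L^2(e^{-U/\ep}dx)$, with $U=\phi^\ep$. For a fixed smooth $U$, Holley, Kusuoka, and Stroock \cite{HKS} proved that $-\ep$ times the logarithm of this gap tends to
\[
 \mathfrak h(U)=\max_{x,y}\{\widehat U(x,y)-U(x)-U(y)\}+\min U,
\]
where $\widehat U(x,y)$ is the infimum of $\max U$ over paths from $x$ to $y$. Both quantities are Lipschitz in $U$ for the uniform norm, uniformly in $\ep$. So $-\ep\log g(\ep)\to\mathfrak h(\phi)$ along any sequence with $\phi^\ep\to\phi$.

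By \eqref{eq:repr}, after relabeling and adding a constant, $\phi=\min\{d_1,\tau+d_2\}$ with $\tau=|\phi(x_1)-\phi(x_2)|$. Every path from $x_1$ to $x_2$ meets $\{d_1=(d_*+\tau)/2\}$, where $\phi=(d_*+\tau)/2$, and $\phi$ does not exceed this value on a shortest path. Thus $\widehat\phi(x_1,x_2)=(d_*+\tau)/2$. Every point is joined to $x_1$ or $x_2$ by a path on which $\phi$ does not increase. Hence $\mathfrak h(\phi)=(d_*-\tau)/2$. So $\tau$ is determined by the limit of $2\ep\log g(\ep)$, and the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

As in \cite{LTY}, we make the local Dirichlet energies oscillate out of phase. To make them oscillate fast, we prescribe the Laplace transform of the perturbation.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to take $n=1$. For larger $n$, add $\cos2\pi x_2+\dots+\cos2\pi x_n$ to $F$ and separate variables.

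\medskip
\noindent\textbf{Step 1: The potential.}
Choose $\kappa>0$ so small that $b=1-\kappa\tan(\pi\alpha/2)$ satisfies $2^{1-\alpha}b>1$. For $\re\zeta\ge0$, let $\hat f(\zeta)=\exp(-(1-i\kappa)\zeta^\alpha)$. Then
\[
 |\hat f(\zeta)|\le e^{-b\re\zeta^\alpha},\qquad\re\zeta^\alpha\ge\max\{(\re\zeta)^\alpha,c|\zeta|^\alpha\}.
\]
By the Paley--Wiener theorem, $\hat f$ is the Laplace transform of a bounded function $f\in C^\infty(\R)$ that vanishes on $(-\infty,0]$. By Plancherel's theorem, for some $\vartheta>1$,
\begin{equation}\label{eq:plancherel}
 \int_0^\infty|f(s)|^2e^{-\lambda s}ds=\frac1{2\pi}\int_\R|\hat f(\lambda/2+i\xi)|^2d\xi\le Ce^{-\vartheta\lambda^\alpha}.
\end{equation}
Let $x_j=j/m$ for $1\le j\le m$. For $|z|\le\rho$, set
\[
 V(x_j+z)=\tfrac12z^2-W_j(z),\qquad W_j(z)=|z|\re\bigl(e^{-2\pi ij/m}f(z^2)\bigr).
\]
Each $W_j$ is smooth and flat at $0$. Take $\rho<1/(4m)$ so small that $|W_j|\le z^2/4$. Extend $V$ to a smooth function on $\T$ that is positive elsewhere, and let $F=-V$.

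\medskip
\noindent\textbf{Step 2: The Dirichlet energies.}
Let $E_j(\lambda)$ be the first Dirichlet eigenvalue of $L_\lambda$ on $(x_j-\rho,x_j+\rho)$. Since $V\ge z^2/4$, the second one is at least $3/(2\sqrt2)>1$. Let $v$ be the Gaussian $(\lambda/\pi)^{1/4}e^{-\lambda z^2/2}$, cut off near $\pm\rho$ and normalized. Substituting $s=z^2$, we find
\begin{align*}
 \bar E:=\langle L_\lambda v,v\rangle&=\frac12-\frac{\lambda^{3/2}}{\sqrt\pi}\re\bigl(e^{-2\pi ij/m}\hat f(\lambda)\bigr)+O(e^{-c\lambda}),\\
 \|(L_\lambda-\bar E)v\|^2&\le\|(L_\lambda-\tfrac12)v\|^2\le C\lambda^{5/2}\int_0^\infty|f|^2e^{-\lambda s}ds+O(e^{-c\lambda}).
\end{align*}
Temple's inequality states that $0\le\bar E-E_j\le\|(L_\lambda-\bar E)v\|^2/(1-\bar E)$. With \eqref{eq:plancherel}, this gives
\begin{equation}\label{eq:Ej}
 E_j(\lambda)=\frac12-\frac{\lambda^{3/2}}{\sqrt\pi}\,e^{-\lambda^\alpha}\Bigl(\cos\Bigl(\kappa\lambda^\alpha-\frac{2\pi j}m\Bigr)+o(1)\Bigr).
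\end{equation}

\medskip
\noindent\textbf{Step 3: Each well is selected.}
Let $I_j$ be the set of $\lambda>1$ such that $\kappa\lambda^\alpha-2\pi j/m$ lies within $\pi/(2m)$ of $2\pi\Z$. It has infinite logarithmic measure. Since $E\le E_j$, \eqref{eq:Ej} gives $E_l-E\ge e^{-\lambda^\alpha}$ for $l\ne j$ and large $\lambda\in I_j$. Let $\chi_l$ be a cutoff supported in $(x_l-\rho,x_l+\rho)$ and equal to $1$ near $x_l$. Testing \eqref{eq:eigen} with $\chi_l^2u_\lambda$ yields
\[
 e^{-\lambda^\alpha}\|\chi_lu_\lambda\|^2\le\langle(L_\lambda-E)\chi_lu_\lambda,\chi_lu_\lambda\rangle=\frac1{2\lambda}\|\chi_l'u_\lambda\|^2 .
\]
So any limit $\phi$ of $\phi^\ep$ along $I_j$ satisfies $\phi(x_l)\ge\min_{\operatorname{supp}\chi_l'}\phi$. A viscosity solution of \eqref{eq:cell} can attain its minimum only where $V=0$. Hence $\phi(x_l)>\min\phi$, and $x_j$ is the only minimum point of $\phi$.

The sets of limit points along $I_1,\dots,I_m$ are therefore compact and pairwise disjoint. By Theorem~\ref{thm:main}, each of them meets $\Sigma$, and $\#\Sigma=m$. Finally, $\lambda_k=(2\pi k/(m\kappa))^{1/\alpha}$ lies in $I_j$ when $k\equiv j\pmod m$. The last assertion follows with $\ep_k=1/(2\lambda_k)$.
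\end{proof}

\begin{remark}
Our results bound $\#\Sigma$ but do not say when $\#\Sigma=1$. In particular, they do not decide whether the full limit exists for real-analytic potentials in dimension $n\ge2$. The proof also uses the Hopf--Cole transform and the homogeneity of the model potentials. We do not know whether $\Sigma$ is finite for nonquadratic Hamiltonians, or for arbitrary isolated maxima.
\end{remark}

\end{document}
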